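# Short proofs of the regret bounds for information design with an unknown prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Lin proved that a designer who does not know the prior can persuade a sequence of $T$ receivers with regret $O(\log T)$, and that this order is optimal. We give short, self-contained proofs of both statements, with better constants. The upper bound follows from one scale-invariant linear program, fed by a multiplicative estimate of the prior. The lower bound is a counting argument. We also reprove their $\Theta(\log\log T)$ bound for two actions, and remove the two-signal restriction from its lower bound, which they left open.

## 1. Setting and results

There are $n$ states and finitely many actions. Action $a$ gives state-dependent payoffs $u_a\in[0,1]^n$ to the designer and $v_a\in[0,1]^n$ to the receiver. The designer knows $u$, $v$ and $T$, but not the prior $\mu$.

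In each of $T$ rounds she announces a signaling scheme, and a fresh state is drawn from $\mu$. A receiver who knows $\mu$ sees the signal and plays a best response, breaking ties arbitrarily. The designer sees the signal and the action. Let $U^*$ be her optimal one-round payoff when she knows $\mu$ and ties favor her. Her regret is
$$\mathrm{Reg}=TU^*-\mathbb E[\text{total payoff}].$$

The assumptions of Li and Lin [1] are as follows.

- **(A1)** Every $\mu_i\ge p$, where $p>0$ is known.
- **(A2)** No action is weakly dominated. As in [1], this is used in the following form: there is $D>0$ such that each action $a$ has a belief $\eta_a$ with $\langle v_a-v_b,\eta_a\rangle\ge D$ for all $b\ne a$.
- **(A3)** In each state $i$ the receiver has a unique best action $\alpha_i$, which beats all others by more than $G>0$.
- **(A4)** The actions $\alpha_i$ are not all equal.

### Previous results

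The main theorem of [1] is that, under (A1)–(A4), some algorithm achieves
$$\mathrm{Reg}\le \frac{2n}{p}\log_2\frac{42nT}{G^2p^6D}+2.\tag{1}$$
It is matched there by an $\Omega(\log T)$ lower bound. The hard instances depend on $T$ and have $D=\Theta(T^{-3/2})$, and the constant obtained contains a factor $e^{-72}$.

Earlier, Zu, Iyer and Xu [3] obtained $O(\sqrt{T\log T})$ in a related model by sampling states. A sequel by Li and Lin [2] obtains $O(\log^2T)$ against a strategic receiver. It keeps the three stages of [1]: search for ratios, reconstruct the prior, and robustify a scheme. I know of no published proof of either logarithmic bound shorter than that in [1].

### The theorems proved here

**Theorem 1.** Under (A1)–(A4), an algorithm that never sees the states achieves
$$\mathrm{Reg}\le\frac{n-1}{p}\log_2\frac{16T}{p^2D}+2 .$$

Since $p,G\le1$, this implies (1). It halves the leading constant and removes $G$.

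**Theorem 2.** Let $1\le K\le T$ be integers. There are a game with two states and three actions, and $K$ priors, satisfying (A1)–(A4) with $p=1/4$, $G=1/3$ and $D=1/(13KT)$, such that every algorithm has
$$\mathrm{Reg}\ge\log_4K-4$$
for one of these priors. The algorithm may be randomized and may see the states.

Taking $K=\lceil\sqrt T\rceil$ recovers the regime of [1], and $K=T$ gives $\frac12\log_2T-4$. As in [1], the instance depends on $T$. Theorem 1 gives $O(\log T)$ on these same instances, so the order is tight.

### What is simpler, and what is borrowed

The upper bound in [1] propagates additive errors through quotients and through normalization. It then uses a robustification lemma. That lemma needs two Lipschitz estimates, a decomposition result from [3] to restore Bayes plausibility, a merging of signals, and a second application with the two priors exchanged. Two choices remove all of these steps.

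1. **Estimate the prior multiplicatively and only up to scale.** Bayes' rule multiplies the prior coordinatewise, so relative errors pass through it unchanged.
2. **Let the recommendations use at most the available probability, and discard the rest.** The feasible set is then monotone and homogeneous in the prior, and there is no equality constraint to restore.

The lower bound in [1] controls what the designer learns from observed states. It uses Chernoff's bound, a reverse Pinsker inequality, a lemma on nearly uniform posteriors and Kraft's inequality. We place all the priors near $1/2$, so that every unsuccessful round costs essentially 1. We then count transcripts with the states included, so their distribution plays no role in the count.

Several ingredients are borrowed. Bisection on pairs of states and the use of a narrow middle action come from [1]. Computing the switching threshold in advance appears in [2]. Tilting toward $\eta_a$ comes from [3]. Treating signals individually as vectors appears in [4], and obedience constraints with a margin appear in [5]. No result from these papers is used below.

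Sections 2 and 3 contain the whole proof of the main theorem. Section 4 separately treats the two-action results of [1].

### Notation

Products, quotients and inequalities of vectors are coordinatewise, and $|x|$ is the $\ell_1$ norm.

We identify a signal with the vector $z\in[0,1]^n$ of its probabilities in each state. It occurs with probability $|\mu z|$, and the receiver then maximizes $\langle v_a,\mu z\rangle$. Any signals with sum at most $\mathbf 1$ form a scheme once a null signal takes the remainder. Since $u\ge0$, ignoring the null signal can only underestimate the payoff.

All algorithms are cut off after round $T$.

## 2. Proof of Theorem 1

Put $\varepsilon=pD/(2T)$ and $k=\lceil\log_2(4/(p\varepsilon))\rceil\le\log_2(16T/(p^2D))$.

### Exploration

Take states $i,j$ with $\alpha_i\neq\alpha_j$, and let $e_i,e_j$ be the corresponding unit vectors. The affine functions
$$t\mapsto\langle v_{\alpha_i}-v_b,\;e_i+te_j\rangle\qquad(b\ne\alpha_i)$$
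are positive at $0$, and the one with $b=\alpha_j$ is eventually negative. Let $\tau$ be the smallest positive zero of any of them. At a posterior supported on $\{i,j\}$ with odds $t$ for $j$, action $\alpha_i$ is the unique best response if $t<\tau$, and is not a best response if $t>\tau$.

To compare $\ln(\mu_j/\mu_i)$ with a number $\gamma$, offer the signal $z$ supported on $\{i,j\}$ with
$$z_j/z_i=\tau e^{-\gamma},\qquad\max(z_i,z_j)=1,$$
until it occurs. This takes at most $1/p$ rounds in expectation. The response $\alpha_i$ shows that $\ln(\mu_j/\mu_i)\le\gamma$, and any other response shows that $\ln(\mu_j/\mu_i)\ge\gamma$. This logarithm lies in $[-1/p,1/p]$, so $k$ bisections determine it to within $2^{-k}/p\le\varepsilon/4$.

Number the states so that $\alpha_1\ne\alpha_2$. Compare each $j\ge2$ with state 1 if $\alpha_j\ne\alpha_1$, and with state 2 otherwise. Adding at most two estimates gives $\ell_j$ within $\varepsilon/2$ of $\ln(\mu_j/\mu_1)$. Set $\ell_1=0$ and $w_j=e^{\ell_j}$. Since $e^{-\varepsilon}>1-\varepsilon$, the unknown scalar $\kappa=\mu_1e^{\varepsilon/2}$ satisfies
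$$(1-\varepsilon)\kappa w<\mu\le\kappa w.\tag{2}$$
Exploration lasts at most $(n-1)k/p$ rounds in expectation, and each round costs at most 1.

### Exploitation

Solve the following linear program in vectors $x_a\ge0$:
$$V=\max\sum_a\langle u_a,x_a\rangle\quad\text{subject to}\quad\sum_ax_a\le w,\qquad\langle v_a-v_b,x_a\rangle\ge\varepsilon|x_a|\quad(b\ne a).$$
In all remaining rounds, use the signals $x_a/w$.

Multiplying $w$ and $x$ by the same positive scalar preserves both optimality and the signals. For the analysis we may therefore take $\kappa=1$ in (2).

*Each round earns at least $(1-\varepsilon)V$.* Suppose $x_a\neq0$ and put $y_a=\mu x_a/w$. By (2), $y_a\ge(1-\varepsilon)x_a$ and $|x_a-y_a|<\varepsilon|x_a|$. The entries of $v_a-v_b$ lie in $[-1,1]$, so
$$\langle v_a-v_b,y_a\rangle\ge\varepsilon|x_a|-|x_a-y_a|>0\qquad(b\neq a).$$
Thus the receiver answers the signal $x_a/w$ with $a$. The expected payoff is at least $\sum_a\langle u_a,y_a\rangle\ge(1-\varepsilon)V$.

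*We have $V\ge(1-1/T)U^*$.* Let $x_a^*(i)$ be the joint probability of state $i$ and action $a$ under optimal play with $\mu$ known. Then $\sum_ax_a^*=\mu$, $\langle v_a-v_b,x_a^*\rangle\ge0$, and $\sum_a\langle u_a,x_a^*\rangle=U^*$. Put
$$x'_a=x_a^*+\frac pT\,|x_a^*|\,\eta_a .$$
By (A2), $\langle v_a-v_b,x'_a\rangle\ge2\varepsilon|x_a^*|\ge\varepsilon|x'_a|$ for $b\ne a$. By (A1) and $\sum_a|x_a^*|=1$,
$$\sum_ax'_a\le\mu+\frac pT\mathbf 1\le\Big(1+\frac1T\Big)\mu\le\Big(1+\frac1T\Big)w .$$
So $(1-1/T)x'$ is feasible. Since $x'\ge x^*$, its value is at least $(1-1/T)U^*$.

Each exploitation round therefore costs at most $\varepsilon+1/T\le2/T$. Altogether $\mathrm{Reg}\le(n-1)k/p+2$. ∎

## 3. Proof of Theorem 2

**The game.** Put $h=1/(KT)$. The states are $0$ and $1$. The receiver can guess a state, earning 1 if right and 0 if wrong. He can also *abstain*, earning $e^{h/3}/(1+e^{h/3})$. Abstaining is a best response exactly when the posterior log-odds lie in $[-h/3,h/3]$. The designer earns 1 if he abstains and 0 otherwise.

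For $j=1,\dots,K$, prior $j$ has log-odds $\ln(\mu_1/\mu_0)=jh\le1/T$.

The assumptions hold with the stated parameters. Both states have probability at least $1/(1+e)>1/4$. In a known state, the right guess wins by $1/(1+e^{h/3})>1/3$. At even odds, abstaining wins by $\frac12\tanh(h/6)\ge h/13$.

We need two observations.

(a) *A given signal can cause abstention under at most one of the priors.* Indeed, abstention requires $|jh+\ln(z_1/z_0)|\le h/3$.

(b) *$\mathrm{Reg}\ge\mathbb E[\text{number of rounds without abstention}]-1$.* Indeed, a designer who knows $j$ can use the signal $(z_0,z_1)=(1,e^{-jh})$. It produces even odds and occurs with probability at least $e^{-jh}\ge1-1/T$. Hence $TU^*\ge T-1$.

**The count.** Draw $j$ uniformly. Fix the algorithm's random seed and the uniform random numbers used to generate signals from states. These are independent of $j$.

The signal sent in round $s$ is now determined by the first $s$ states and the first $s-1$ actions. If nobody has yet abstained, there are at most $2^s2^{s-1}$ such records. By (a), at most
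$$\sum_{s\le t}2^{2s-1}\le4^t$$
values of $j$ allow an abstention within the first $t$ rounds, whatever states are drawn. So the probability of abstention in round $t$ is at most $4^t/K$.

Let $m=\lfloor\log_4K\rfloor$. By (b), the regret averaged over $j$ is at least
$$\sum_{t=1}^m\Big(1-\frac{4^t}K\Big)-1\;\ge\; m-\frac73\;\ge\;\log_4K-4.\qquad∎$$

## 4. Supplement: two actions

Now let the actions be $0$ (reject) and $1$ (accept). As in [1], assume only (A1) and
$$g:=u_1-u_0>0,\qquad \langle d,\mu\rangle>0\quad\text{where }d:=v_0-v_1 .$$
In the degenerate case $d\ge0$, we assume that an indifferent receiver accepts, as the proof in [1] does throughout. Otherwise ties are arbitrary.

### Upper bound

Li and Lin prove $\mathrm{Reg}\le\frac1p(7+3\log_2\log_2(2nT))+1$. We use their family of signals and, like them, the squared-step search of Kleinberg and Leighton [6]. This proof is a shortened version of theirs.

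**Theorem 3.** Some algorithm achieves $\mathrm{Reg}\le\frac1p(6+2\log_2\log_2(2T))+1$.

*Proof.* If $d\ge0$, acceptance is possible only in states with $d_i=0$, and full revelation is optimal.

Otherwise, order the states by increasing $d_i/g_i$, so that $d_1<0$. For $m\in[0,n]$, let $z^m=(1,\dots,1,m-\lfloor m\rfloor,0,\dots,0)$ have sum $m$. The slope of $m\mapsto\langle d,\mu z^m\rangle$ is first negative, then possibly zero, then positive. The function starts at 0 and ends positive, so it has a unique positive zero $m^*\in(1,n)$. The signal $z^m$ is accepted if $0<m<m^*$ and rejected if $m>m^*$.

Let $i=\lceil m^*\rceil$ and $\lambda=g_i/d_i>0$. The entries of $g-\lambda d$ are nonnegative before $i$, zero at $i$, and nonpositive after $i$. Let $z$ list the acceptance probabilities in each state under optimal play. Then $\langle d,\mu z\rangle\le0$, so
$$U^*-\langle u_0,\mu\rangle=\langle g,\mu z\rangle\le\langle g-\lambda d,\mu z\rangle\le\langle g-\lambda d,\mu z^{m^*}\rangle=\langle g,\mu z^{m^*}\rangle .$$
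Hence offering $z^m$ costs at most $m^*-m$ per round if $m<m^*$, and at most $|\mu z^m|$ otherwise.

To *test* $m\ge1$, offer $z^m$ until it occurs. This takes $1/|\mu z^m|\le1/p$ rounds in expectation. The expected cost is at most $(m^*-m)/p$ if $m<m^*$, and at most 1 otherwise.

First test $n-1,n-2,\dots$ until some value $L$ is accepted. Then $L\ge1$ and $m^*\in[L,L+1]$. The cost is at most $n+1/p\le2/p$.

Next, for $j=0,\dots,J=\lceil\log_2\log_2(2T)\rceil$, put $\delta_j=2^{-2^j}$. Test $L+\delta_j,L+2\delta_j,\dots$ until a rejection, and reset $L$ to the largest value accepted so far. This leaves $m^*\in[L,L+\delta_j]$. With $\delta_{-1}=1$, the tests below $m^*$ in scan $j$ cost at most
$$\frac1p\sum_{r\ge1}(\delta_{j-1}-r\delta_j)_+\le\frac{\delta_{j-1}^2}{2p\,\delta_j}\le\frac1p .$$
There are at most two other tests, costing at most $2\le1/p$ together.

Finally, offer $z^{L-\delta_J}$ in all remaining rounds, at total cost at most $2\delta_JT\le1$. The regret is at most $2(J+2)/p+1$. ∎

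### Lower bound for any number of signals

The $\Omega(\log\log T)$ bound in [1] follows [7] in reducing from the pricing lower bound of [6]. It applies only to schemes with two signals, and [1] leaves the general case open. Its instances also have $p\le T^{-3}$, where the upper bound is vacuous. Pan, Zhao, Tambe and Chen [8] prove an $\Omega(\log\log T)$ bound in a different model, with a known prior and an unknown updating bias.

The next theorem allows any number of signals and uses a fixed game with $p=1/4$. The idea of charging one rejection to each scale comes from [6].

**Theorem 4.** Let the states be $0$ and $1$. Let the receiver earn 1 for matching the state and the designer earn 1 for acceptance, with all other payoffs 0. Every algorithm, even a randomized one that sees the states, has
$$\mathrm{Reg}\ge\big(\tfrac18-o(1)\big)\log_3\ln T$$
for some $\theta=\mu_1\in[1/4,1/3]$, which may depend on $T$.

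*Proof.* Call $r=z_0/(z_0+z_1)$ the *price* of the realized signal. The posterior probability $q$ of state 1 satisfies
$$2q-1=\frac{\theta-r}{\theta(1-r)+(1-\theta)r},$$
and the denominator lies in $[1/4,1]$. So prices below $\theta$ are accepted and prices above $\theta$ are rejected.

Define the *loss* of a round with action $a$ to be $2q-a\ge0$. Since $\mathbb Eq=\theta$, we have $U^*\le2\theta$, and the signal $(\theta/(1-\theta),1)$ attains this value. Thus the regret is the expected total loss. An accepted price loses at least $\theta-r$, and a price in $(\theta,\theta+1/8]$ loses at least $1/2$.

We may assume $\mathrm{Reg}\le R:=\ln\ln T$ for every $\theta\in[1/4,1/3]$, since otherwise we are done. Draw $\theta$ uniformly from this interval.

**Claim.** Let $k$ be a multiple of 6 with $\ln T\le k\le T^{1/3}$. With probability at least $1/4-o(1)$, uniformly in $k$, some round has $k^{-6}<r-\theta\le k^{-2}$.

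To prove the claim, put $\delta=k^{-2}$ and $N=k^3$. Cut $[1/4,1/3]$ into cells of length $\delta$, and condition on the cell $[b-\delta,b]$ containing $\theta$. Consider the first $N$ rounds of a *reference run* with prior $b$, independent of $\theta$.

In expectation, this run has at least $2bN-R\ge N/2-R$ acceptances, of which at most $2R/\delta=o(N)$ have price at most $b-\delta/2$. So with probability at least $1/2-o(1)$, it contains a price in $(b-\delta/2,b]$. Independently, $\theta\le b-\delta/2$ with probability $1/2$. The probability that any of the $N$ prices lies in $[\theta,\theta+\delta^3]$ is at most $N\delta^2=1/k$. Hence, with probability at least $1/4-o(1)$, the reference run contains a price in $[\theta,b]$, and the first such price exceeds $\theta+\delta^3$.

Now compare the true run with the reference run. Given $\theta$, the relative entropy between the laws of their first $N$ states is at most $N\delta^2/(b(1-b))\le6/k$. By Pinsker's inequality, $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$, these states can be coupled to agree with probability at least $1-\sqrt{3/k}$. Give both runs the same seed and signal randomness.

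Prices outside $[\theta,b]$ receive the same response under both priors. So when the states agree, the runs have the same prices up to and including the first one in $[\theta,b]$. This proves the claim.

Let $k_0=6\lceil\ln T\rceil$, and apply the claim to those of $k_0,k_0^3,k_0^9,\dots$ that are at most $T^{1/3}$. There are $(1-o(1))\log_3\ln T$ such values. Their intervals $(k^{-6},k^{-2}]$ are disjoint, so they concern different rounds. Each contributes expected loss at least $1/8-o(1)$. ∎
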